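\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Hol}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[A short proof of Nikolov's comparison theorem]
{A short proof of Nikolov's comparison theorem on strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nikolov proved second-order estimates comparing the Lempert function with the
Carath\'eodory distance, and the Kobayashi metric with the Carath\'eodory metric, on
strongly pseudoconvex domains with $C^2$ boundary. We give a short proof that uses no
geodesics, no visibility, and no earlier localization theorem. The main step is an
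explicit reparametrization of an arbitrary analytic disc, justified by Rouch\'e's
theorem and Harnack's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disc. For an open set $G\subset\C^m$ put
\begin{align*}
l_G^*(z,w)&=\inf\{|\alpha|:\vp\in\Hol(\D,G),\ \vp(0)=z,\ \vp(\alpha)=w\},\\
c_G^*(z,w)&=\sup\{|f(w)|:f\in\Hol(G,\D),\ f(z)=0\},\\
\kappa_G(z;X)&=\inf\{|\alpha|:\vp\in\Hol(\D,G),\ \vp(0)=z,\ \alpha\vp'(0)=X\},\\
\gamma_G(z;X)&=\sup\{|f'(z)X|:f\in\Hol(G,\D)\}.
\end{align*}
We set $l_G^*(z,w)=1$ if no analytic disc in $G$ passes through both points. The
Lempert function and the Carath\'eodory distance are $l_G=\tanh^{-1}l_G^*$ and
$c_G=\tanh^{-1}c_G^*$. They are symmetric, and $c_G\le l_G$. Holomorphic maps do not
increase any of these quantities.

Throughout, $D\subset\C^n$ is a bounded strongly pseudoconvex domain with $C^2$
boundary, and $\delta(z)=\operatorname{dist}(z,\partial D)$. For $z\ne w$ in $D$ put
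\[
\tau=\frac{|z-w|}{\sqrt{\delta(z)\delta(w)}},\qquad
g_D(z,w)=|z-w|\Bigl(|z-w|+\sqrt{\delta(z)\delta(w)}\Bigr),\qquad
f_D(z,w)=\frac{g_D(z,w)}{\log(1+\tau)}.
\]
Thus $g_D(z,w)=\delta(z)\delta(w)\,\tau(1+\tau)$. We reprove the following result.

\begin{thm}[Nikolov {\cite[Theorem 1]{N}}]\label{main}
There is $C>0$ such that, for all $z\ne w$ in $D$ and all $X\in\C^n$,
\begin{gather}
l_D(z,w)/c_D(z,w)\le 1+Cf_D(z,w),\label{ratio}\\
l_D(z,w)-c_D(z,w)\le Cg_D(z,w),\label{diff}\\
\kappa_D(z;X)\le(1+C\delta(z)^2)\gamma_D(z;X)\le\gamma_D(z;X)+C\delta(z)|X|.\label{metric}
\end{gather}
\end{thm}

\subsection*{Previous work}
Venturini \cite{V} showed that the quotient of the Kobayashi and Carath\'eodory
distances tends to $1$ at the boundary. Fu \cite{Fu} proved
$\kappa_D-\gamma_D\le C|X|$. Nikolov \cite{N0} proved that $l_D-c_D$ is bounded, using
estimates of Balogh--Bonk and of Vormoor, Fadlalla and Abate. Nikolov and Thomas
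\cite{NT} improved this bound to $C|z-w|^{1/2}$. Theorem \ref{main} sharpens these
results. Later related work includes \cite{NO} and, for $C^{2,\alpha}$ boundaries,
\cite{KNO}.

The only proof of Theorem \ref{main} that I know is the one in \cite{N}. Following
Huang \cite{H}, it passes to a convex domain by Forn{\ae}ss's embedding theorem
\cite{Fo} and applies Lempert's theorem. It then uses visibility and strong
completeness to prove that normalized complex geodesics are uniformly equicontinuous.
It compares Euclidean distances along these geodesics, and so transfers a sharp planar
localization estimate from \cite{NT}. For points that are far apart it relies on the
boundedness of $l_D-c_D$.

\subsection*{What is new}
We keep the idea of mapping $D$ into a convex domain. The rest of the argument is
replaced by the elementary Lemma \ref{disc}, which handles both nearby and distant
points. It gives the following inequality, which I have not found in the literature.
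Theorem \ref{main} follows from it by a short computation.

\begin{thm}\label{product}
There is $C>0$ such that, for all $z,w\in D$ and all $X\in\C^n$,
\[
l_D^*(z,w)\le\bigl(1+C\delta(z)\delta(w)\bigr)c_D^*(z,w),\qquad
\kappa_D(z;X)\le\bigl(1+C\delta(z)^2\bigr)\gamma_D(z;X).
\]
\end{thm}

\subsection*{Results used}
Theorem \ref{product} needs two classical facts.

\begin{itemize}
\item[(A)] \emph{Lempert's theorem} \cite{L}; see also \cite[Chapter 8]{JP}. On every
convex domain $G$ one has $l_G^*=c_G^*$ and $\kappa_G=\gamma_G$.

\item[(B)] \emph{Support functions} (cf.\ \cite{G,Fo}). There is $M>0$ such that for
each $a\in\partial D$ some function $F_a$, holomorphic near $\ov D$, satisfies
\[
|x-a|^2\le\re F_a(x),\qquad |F_a(x)|\le M|x-a|,\qquad x\in\ov D .
\]
The standard construction is recalled in the appendix.
\end{itemize}

To restate Theorem \ref{product} as \eqref{ratio} and \eqref{diff}, we also use two
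upper bounds. They hold on every bounded $C^2$ domain, pseudoconvex or not.

\begin{itemize}
\item[(C)] There is $A\ge1$ such that, for all $z\neq w$ in $D$,
\[
c_D(z,w)\le\log(1+A\tau),\qquad \delta(z)\delta(w)\,e^{2l_D(z,w)}\le A .
\]
The first is \cite[Corollary 8]{NA}, where it is stated for the Kobayashi distance,
which dominates $c_D$. The second is \cite[Theorem 1]{NPT}.
\end{itemize}

Both bounds already occur in the earlier approach: the first in \cite{N}, and the
second in the proof in \cite{N0} that $l_D-c_D$ is bounded.

We write $\lesssim$ for an inequality up to a constant independent of $z$, $w$ and $X$.

\section{Reparametrizing a disc}

\begin{lem}\label{disc}
Let $G\subset\C^m$ be a domain and let $W\subset G$ be open. Let $u,v$ be real parts
of holomorphic functions on $G$, with
\[
u,v>0\ \text{ on }G,\qquad u,v\ge1\ \text{ on }G\setminus W.
\]
If $z\in G$ and $u(z)\le\frac12$, then for all $w\in G$ and $X\in\C^m$,
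\[
l_W^*(z,w)\le e^{3u(z)v(w)}\,l_G^*(z,w),\qquad
\kappa_W(z;X)\le e^{3u(z)v(z)}\,\kappa_G(z;X).
\]
\end{lem}

\begin{proof}
Put $s=u(z)$ and write $v=\re V$ with $V$ holomorphic. Given $\vp\in\Hol(\D,G)$ with
$\vp(0)=z$, define
\[
T(\zeta)=\zeta\,e^{3sV(\vp(\zeta))},\qquad\zeta\in\D .
\]
Then $|T(\zeta)|\ge|\zeta|$, and the only zero of $T$ is a simple zero at $0$. By
Rouch\'e's theorem, $T-\lambda$ has exactly one zero in $\{|\zeta|<r\}$ whenever
$|\lambda|<r<1$. Hence $T$ maps $\{|T|<1\}$ biholomorphically onto $\D$. Let $S$ be
the inverse map.

We claim that the disc $\tilde\vp=\vp\circ S$ lies in $W$. Suppose that
$\vp(\zeta)\notin W$. Harnack's inequality gives
\[
1\le u(\vp(\zeta))\le s\,\frac{1+|\zeta|}{1-|\zeta|},
\qquad\text{so}\qquad |\zeta|\ge\frac{1-s}{1+s}\ge e^{-3s},
\]
where the last step uses $s\le\frac12$. Since also $v(\vp(\zeta))\ge1$, we get
$|T(\zeta)|\ge1$. Thus $\zeta\notin S(\D)$, which proves the claim.

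We have $\tilde\vp(0)=z$ and $\tilde\vp'(0)=e^{-3sV(z)}\vp'(0)$, which gives the
estimate for $\kappa_W$. If $\vp(\alpha)=w$, then either $|T(\alpha)|\ge1$ or
$\tilde\vp(T(\alpha))=w$. In both cases
$l_W^*(z,w)\le|T(\alpha)|=e^{3sv(w)}|\alpha|$. Take the infimum over $\vp$ and $\alpha$.
\end{proof}

Taking $V\equiv1$ restricts $\vp$ to a smaller round disc. That is the classical
localization argument (cf.\ Royden \cite{R} and Forstneri\v c--Rosay \cite{FR}), and it
gives an error of first order. A nonconstant $V$ removes much less of the disc where
$v\circ\vp$ is small, and this produces the second small factor. The invertibility of
maps with $T(0)=0$ and $|T(\zeta)|\ge|\zeta|$ is familiar in free probability; see
Belinschi and Bercovici \cite{BB}.

\section{Proof of Theorem \ref{product}}

By compactness, it is enough to fix $p,q\in\ov D$ and to prove the estimates for $z$
near $p$ and $w$ near $q$. The estimate for the metrics is needed only when $p=q$.

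If $p,q\in D$, then $\delta(z)$ and $\delta(w)$ are bounded below. Affine discs and
affine functions give $l_D^*(z,w)\le|z-w|/\delta(z)$ and
$c_D^*(z,w)\ge|z-w|/\operatorname{diam}D$. The same bounds hold for $\kappa_D$ and
$\gamma_D$, with $|X|$ in place of $|z-w|$. This settles the case $p,q\in D$. By
symmetry we may now assume that $p\in\partial D$.

We shall construct a convex domain $G$, a holomorphic map $\Phi:D\to G$, and $W,u,v$
as in Lemma \ref{disc}, such that the points $z'=\Phi(z)$ and $w'=\Phi(w)$ satisfy
\begin{equation}\label{small}
u(z')\lesssim\delta(z),\qquad v(w')\lesssim\delta(w).
\end{equation}
These objects may depend on $z$ and $w$, but the constants do not. In particular
$u(z')\le\frac12$ for $z$ near $p$. By (A),
$l_G^*(z',w')=c_G^*(z',w')\le c_D^*(z,w)$, and likewise for the metrics. Since
$\delta$ is bounded, Lemma \ref{disc} then gives
\begin{align}
l_W^*(z',w')&\le\bigl(1+C\delta(z)\delta(w)\bigr)c_D^*(z,w),\label{lW}\\
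\kappa_W(z';\Phi'(z)X)&\le\bigl(1+C\delta(z)^2\bigr)\gamma_D(z;X),\label{kW}
\end{align}
where for \eqref{kW} we take $w=z$. In each case it will remain to see that the
left-hand sides dominate the corresponding quantities for $D$.

\subsection*{Case 1: $q\ne p$}
Let $a\in\partial D$ be a point nearest to $z$. If $q\in\partial D$, let
$b\in\partial D$ be a point nearest to $w$. If $q\in D$, fix any
$b\in\partial D\setminus\{p\}$. For $(z,w)$ near $(p,q)$ and some fixed $\eps>0$ we have
\[
|a-b|>\eps,\qquad |a-w|>\eps,\qquad |z-a|=\delta(z),\qquad |w-b|\lesssim\delta(w).
\]
On $\C^2$ let $u(\xi)=\re\xi_1$ and $v(\xi)=\re\xi_2$. Put
\[
\Phi=\frac4{\eps^2}(F_a,F_b),\qquad G=\{u>0,\ v>0,\ u+v>2\},\qquad
W=G\cap\{\min(u,v)<1\}.
\]
Since $|x-a|^2+|x-b|^2\ge\frac12|a-b|^2$, (B) gives $\Phi(D)\subset G$. It also gives
\eqref{small} and $u(w')>4$.

The set $W$ is the disjoint union of the open sets $G\cap\{u<1\}$ and
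$G\cap\{v<1\}$. The first contains $z'$ but not $w'$. So no disc in $W$ passes through
both points, and $l_W^*(z',w')=1\ge l_D^*(z,w)$. Now apply \eqref{lW}.

\subsection*{Case 2: $q=p$}
Assume $p=0$ and put $F=F_0$. By Hopf's lemma $dF(0)\ne0$, say
$\partial F/\partial x_1(0)\ne0$. Then
\[
\Phi(x)=(F(x),x_2,\dots,x_n)
\]
is holomorphic near $\ov D$ and biholomorphic near $0$. Write points of the target as
$\xi=(t,y)\in\R\times\R^{2n-1}$, where $t=\re\xi_1$. By (B), $\Phi(D)$ lies in the ball
\[
B=\{|\xi|^2<Rt\},\qquad R=M^2+2 .
\]
So $\Phi$ maps a small piece of $\partial D$ around $0$ onto a $C^2$ graph
$t=\psi(y)$, with $\psi(0)=0$ and $\psi(y)\ge|y|^2/R$. Hence $\nabla\psi(0)=0$ and the
Hessian of $\psi$ at $0$ is positive definite. Choose $r_0>0$ and a neighbourhood $U$
of $0$ such that $\Phi|_U$ is biholomorphic, $\psi$ is convex on $\{|y|<r_0\}$, and
\[
\Phi(D\cap U)=\{|\xi|<r_0,\ t>\psi(y)\}.
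\]

For $\beta\in\R^{2n-1}$ with $|\beta|<r_0$, consider the real affine function
\[
L_\beta(t,y)=t-\psi(\beta)-\nabla\psi(\beta)\cdot(y-\beta).
\]
By convexity, $L_\beta>0$ on $\Phi(D\cap U)$. As $\beta\to0$, $L_\beta\to t$ uniformly
on $B$. By (B), $t$ has a positive lower bound on $\Phi(D\setminus U)$. So for a small
fixed $r\in(0,r_0)$, $\Phi$ maps $D$ into the convex domain
\[
G=\{\xi\in B: L_\beta(\xi)>0\text{ for all }|\beta|\le r\}.
\]
Let $W=G\cap\{|\xi|<r\}$. On $W$ we have $t-\psi(y)=L_y(t,y)>0$. Thus
$(\Phi|_U)^{-1}$ maps $W$ into $D$, and for $z,w$ near $0$,
\[
l_D^*(z,w)\le l_W^*(z',w'),\qquad \kappa_D(z;X)\le\kappa_W(z';\Phi'(z)X).
\]

It remains to choose $u$ and $v$. Put $\eta=r^2/(2R)$. On $G\setminus W$ we have
$t>2\eta$, so $L_\beta\ge\eta$ there for all small $\beta$. Let $y(\xi)$ denote the
$y$-coordinate of $\xi$. For $z,w$ near $0$, the affine functions
\[
u=L_{y(z')}/\eta,\qquad v=L_{y(w')}/\eta
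\]
therefore satisfy the hypotheses of Lemma \ref{disc}. The numbers $\eta u(z')$ and
$\eta v(w')$ are the values at $z$ and $w$ of the function $(t-\psi(y))\circ\Phi$.
Near $0$ this function is Lipschitz and vanishes on $\partial D$. This gives
\eqref{small}, and \eqref{lW} and \eqref{kW} complete the proof. \qed

\section{Proof of Theorem \ref{main}}

Theorem \ref{product} and the Cauchy estimate $\gamma_D(z;X)\le|X|/\delta(z)$ give
\eqref{metric}.

Write $l=l_D(z,w)$, $c=c_D(z,w)$ and $d=\delta(z)\delta(w)$. Theorem \ref{product}
says that $\tanh l-\tanh c\lesssim d\tanh c$. Multiplying by $\cosh l\cosh c$, we get
\[
l-c\le\sinh(l-c)\lesssim d\cosh l\,\sinh c .
\]
The right-hand side is at most $de^{2l}$, which is bounded by (C). So $l-c$ is
bounded, and $\cosh l\le e^{l-c}\cosh c\lesssim\cosh c$. Substituting this back gives
\begin{equation}\label{sinh}
l-c\lesssim d\sinh 2c .
\end{equation}
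By (C), $c\le\sigma:=\log(1+A\tau)$. Moreover
$\sinh2\sigma\le e^{2\sigma}-1\le2A^2\tau(1+\tau)$ and $\sigma\ge\log(1+\tau)$. Both
$\sinh2s$ and $(\sinh2s)/s$ increase for $s>0$. Hence \eqref{sinh} yields
\[
l-c\lesssim d\,\tau(1+\tau)=g_D(z,w),\qquad
\frac lc-1\lesssim\frac{d\sinh2\sigma}{\sigma}
\lesssim\frac{d\,\tau(1+\tau)}{\log(1+\tau)}=f_D(z,w).
\]
These are \eqref{diff} and \eqref{ratio}. \qed

\section*{Appendix: the standard construction for (B)}

We include this classical argument to make the uniformity in $a$ explicit for $C^2$
boundaries. All constants are independent of $a\in\partial D$.

Let $\rho$ be a $C^2$ defining function of $D$ that is strictly plurisubharmonic near
$\partial D$. Its Levi polynomial, with the sign reversed, is
\[
P_a(x)=-2\sum_j\frac{\partial\rho}{\partial x_j}(a)(x_j-a_j)
-\sum_{j,k}\frac{\partial^2\rho}{\partial x_j\partial x_k}(a)(x_j-a_j)(x_k-a_k).
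\]
By Taylor's formula there are $\mu,r>0$ such that
$\re P_a(x)\ge\mu|x-a|^2-\rho(x)$ for $|x-a|\le2r$. Let $\chi_a:\C^n\to[0,1]$ be
translates of one smooth cut-off function, equal to $1$ for $|x-a|\le r$ and supported
in $\{|x-a|<2r\}$.

For small $\eps\in(0,\mu r^2/2)$, the domain $D'=\{\rho<\eps\}$ is bounded and
pseudoconvex. On $D'$ the forms $-P_a^{-1}\bar\partial\chi_a$ are smooth,
$\bar\partial$-closed and uniformly bounded. H\"ormander's theorem \cite{Ho} gives
smooth solutions of $\bar\partial H_a=-P_a^{-1}\bar\partial\chi_a$ that are uniformly
bounded in $L^2(D')$. By the interior estimate for $\bar\partial$, they are uniformly
bounded on $\ov D$. Adding a constant, we may assume that $\re H_a\ge1$ on $\ov D$.

The function $Q_a=\chi_a/P_a+H_a$ is holomorphic near $\ov D\setminus\{a\}$, and
$\re Q_a\ge1$ on $\ov D\setminus\{a\}$. Put $F_a=1/Q_a$, so that $|F_a|\le1$ there. For
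$|x-a|\le r$ we have $F_a=P_a/(1+P_aH_a)$, so $F_a$ extends holomorphically across
$a$. On this part of $\ov D$,
\[
\re F_a=\frac{\re P_a+|P_a|^2\re H_a}{|1+P_aH_a|^2}\ge\frac{|x-a|^2}{C},\qquad
|F_a|=|P_a|\,|1-H_aF_a|\le C|x-a| .
\]
On the rest of $\ov D$ we have $|Q_a|\le C$, so $\re F_a\ge C^{-2}$, and also
$|F_a|\le|x-a|/r$. Multiplying $F_a$ by a large constant gives (B).

\end{document}
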